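\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact quasistationary lifetime of a one-dimensional stochastic sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical properties of conserved sandpiles are often estimated from the size dependence of the quasistationary state, whose lifetime is expected to remain finite below the critical density $p_c$. I prove that this expectation fails for the conserved Manna sandpile on a ring of $L$ sites. At every density $0<p<p_c$ the quasistationary lifetime, counted in topplings, is asymptotic to $(pL/\pi p_c)^2$. At every density above $p_c$ it is at least exponential in $L$. In continuous time the lifetime lies between constant multiples of $L$ and $L^2$ throughout the absorbing phase, and the dynamic exponent at $p_c$ obeys $z\ge1$. The proof requires unrestricted heights, and does not give the values of the critical exponents.
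\end{abstract}

\maketitle

\section{Introduction}

A stochastic sandpile \cite{manna} with a fixed number of particles passes from an absorbing to an active phase as the density increases. This transition underlies the self-organized criticality of the driven model \cite{paths}. A standard way to study it is to condition a finite system on survival, and examine how the resulting quasistationary (QS) state depends on size \cite{qs}. Dickman \cite{dickman} applied this method to a one-dimensional sandpile with restricted heights. He located $p_c$ by requiring power-law size dependence of the activity and the lifetime, and found $\beta/\nu_\perp=0.213(6)$ and $z=1.50(4)$, in agreement with a Langevin equation for conserved directed percolation \cite{ramasco}.

The distinction between this class and ordinary directed percolation was later disputed \cite{basu}, and then supported by a mapping to interface depinning \cite{ldw}. The QS state itself has been studied numerically, by simulation and by computing the QS distribution of small rings \cite{mansur}. Rigorous work has dealt with the unconditioned process. For the Manna sandpile it establishes an absorbing phase \cite{rs} and an active phase below unit density \cite{hhrr,cft}. For activated random walks, a related model, Hoffman, Johnson and Junge \cite{hjj} showed that the typical absorption time on a ring changes from polynomial to exponential at a single density. The QS lifetime, by contrast, is governed by arbitrarily rare histories. I know of no previous determination of its size dependence for these models.

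Here I obtain that dependence, including the amplitude, in the whole absorbing phase of the Manna sandpile. The lifetime counted in topplings follows an exact power law at every subcritical density. The reason is that the system can survive by collecting its particles in a droplet of density $p_c$. The cost of holding the droplet together can be computed, and the main task is to show that no other way of surviving is cheaper.

Section II defines the model and the lifetimes. Section III states and proves the results, and Sec.~IV considers their consequences for finite-size scaling, and their limits.

\section{Model}

There are $N$ particles on a ring of $L$ sites, with heights $z_x=0,1,2,\dots$ A site with $z_x\ge2$ is {\it active} and topples at unit rate. Two particles then leave it, each going independently left or right with probability $1/2$. This is the unrestricted counterpart of the model of Ref.~\cite{dickman}. Simulations place its transition near density $0.9489$ \cite{manna1d}.

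Observed only at topplings, the process is a discrete-time chain in which a uniformly chosen active site topples at each step. Let $K$ be the number of steps until no site is active. For an active initial configuration ${\bf z}$, set
\begin{equation}
\gamma({\bf z})=-\lim_{T\to\infty}\frac1T\ln P_{\bf z}(K>T).
\end{equation}
The limit exists by the Perron--Frobenius theorem.

A QS distribution is one that is stationary conditioned on survival. Starting from a QS distribution of the discrete chain, $K$ is geometric. Its mean $S$ satisfies $1-1/S=e^{-\gamma}$, where $\gamma$ is the least value of $\gamma({\bf z})$ on the support. The mean survival time from a QS distribution of the continuous-time process is denoted by $\tau$. All estimates below are uniform in ${\bf z}$, so they hold for every QS distribution.

I use the half-toppling representation of Rolla and Sidoravicius \cite{rs}. Each site carries an independent list of random instructions, ``left'' or ``right''. A {\it move} at $x$ displaces one particle according to the first unused instruction. Let $\chi(u)=1$ for even $u$ and $\chi(u)=0$ for odd $u$. A site that has used $u_x$ instructions is {\it settled} if $z_x\le\chi(u_x)$. A move at an unsettled site is {\it legal}. A toppling thus consists of two legal moves.

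The following {\it least action principle} holds. Suppose that formally executing the first $v_x$ instructions at each $x$ gives heights $z'_x\le\chi(v_x)$, negative heights being allowed. Then no legal sequence uses more than $v_x$ instructions at any $x$. Indeed, just before the first violation, the site concerned has used exactly $v_x$ instructions and has received no more particles than under $v$, so it is settled. In particular $2K\le\sum_xv_x$, and adding particles cannot decrease $K$.

\section{Results}

\noindent{\bf Theorem.} {\it There is a density $p_c\in[1/2,1]$ such that the following statements hold as $L\to\infty$ with $N/L\to p\in(0,1]$, uniformly over active initial configurations.

(a) If $p<p_c$, then $N^2\gamma\to\pi^2p_c^2$. Hence
\begin{equation}
S=[1+o(1)]\left(\frac{pL}{\pi p_c}\right)^2 .
\label{main}
\end{equation}

(b) If $p=p_c$, then $\limsup L^2\gamma\le\pi^2$. Hence $S\ge[1+o(1)]L^2/\pi^2$.

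(c) If $p>p_c$, then $\gamma\le e^{-cL}$ for some $c>0$ and all large $L$. Hence $S\ge e^{cL}$.}

\medskip
\noindent{\bf Corollary.} {\it For $0<p<p_c$,
\begin{equation}
[2+o(1)]\frac{N}{\pi^2p_c^2}\le\tau\le[1+o(1)]\frac{N^2}{\pi^2p_c^2}.
\label{tau}
\end{equation}
The lower bound also holds at $p_c$. For $p>p_c$, $\tau$ is at least exponential in $L$.}

\medskip
The corollary follows because the total toppling rate lies between $1$ and $N/2$ until absorption. The survival probability at time $t$ therefore lies between $P(K>\Pi_{Nt/2})$ and $P(K>\Pi_t)$, where $\Pi_a$ is an independent Poisson variable of mean $a$. Its decay rate thus lies between $1-e^{-\gamma}$ and $(N/2)(1-e^{-\gamma})$.

The theorem is proved in three steps. Section III\,A defines $p_c$ as the largest density at which particles can be settled. It adapts to the sandpile the layer percolation method of Ref.~\cite{hjj}, from which I take the ideas of paths, greedy paths and coarse graining by boxes. Sections III\,B and III\,C then bound $\gamma$ from above and from below.

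The letters $c$ and $C$ denote positive constants. ``With overwhelming probability'' (w.o.p.) means that the failure probability decays faster than any power of the relevant length.

\subsection{The critical density}

Consider consecutive sites $x=1,2,\dots$, called {\it levels}. Let $g_x(j)$ be the number of ``right'' instructions before the $j$th ``left'' at $x$, with $g_x(0)=0$. The increments $G$ of $g_x$ are independent geometric variables with mean $1$, variance $2$ and $E(-1)^G=1/3$. The list has an initial segment with $j$ lefts and $r$ rights exactly when $g_x(j)\le r\le g_x(j+1)$.

Given bits $b_x\in\{0,1\}$, a {\it path} is a sequence of {\it cells} $(r_x,s_x)$, pairs of nonnegative integers, satisfying
\begin{equation}
\begin{gathered}
j_x=r_{x-1}+s_{x-1},\qquad g_x(j_x)\le r_x\le g_x(j_x+1),\\
s_x\le s_{x-1}+\chi(j_x+r_x+b_x).
\end{gathered}
\end{equation}
If each site $x$ sends $j_x$ particles left and $r_x$ right, then $s_x$ is the net leftward flow across the bond $(x,x+1)$, and site $x$ gains $s_x-s_{x-1}$ particles. The last condition says that an initially empty site, of initial parity $b_x$, ends up settled.

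Two properties of paths will be used repeatedly.

{\it Shift.} The {\it floor path} from a cell $(\bar r_0,\bar s)$ has constant $s=\bar s$ and $\bar r_x=g_x(\bar j_x)$, where $\bar j_x=\bar r_{x-1}+\bar s$. Consider the paths with $r_0\ge\bar r_0$ and all $s_x\ge\bar s$. Their differences from the floor path are precisely the paths for the data
\[
g'_x(j)=g_x(\bar j_x+j)-g_x(\bar j_x),\qquad b'_x=b_x+\bar j_x+\bar r_x \pmod 2 .
\]
Since $\bar j_x$ is determined by earlier levels, $g'$ has the law of $g$ and is independent of $b'$. If the $b_x$ are independent fair bits, so are the $b'_x$. If the $b_x$ are fixed, each $b'_x$ has conditional bias at most $3^{-\bar s}$ given the earlier levels.

{\it Width.} Up to level $n$, a path starting in $[0,A]\times[0,B]$ has $s_x\le B+n$ and $r_x\le W_x$, where $W_0=A$ and $W_x=g_x(W_{x-1}+B+n)$. The $W_x$ have finite moments of every order, and
\begin{equation}
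EW_n=A+n(B+n),\qquad {\rm Var}\,W_n\le2n\,EW_n .
\label{width}
\end{equation}

Let $X_n$ be the largest $s_n$ reached from $(0,0)$ when the bits are fair. Continuing from an optimal cell, and using the shift property, gives $EX_{n+n'}\ge EX_n+EX_{n'}$. Hence we may define
\begin{equation}
p_c=\lim_{n\to\infty}\frac{EX_n}{n}=\sup_n\frac{EX_n}{n}.
\label{pc}
\end{equation}
Clearly $X_n\le n$. If $g_1(1)\ge1$, both parities of $r_1$ are available and $X_1=1$, whatever the bit. Thus $1/2\le p_c\le1$.

\medskip
\noindent{\bf Lemma 1.} {\it For $0<q<p_c$ there are $a>\delta>0$ with the following property. Uniformly in the bits, w.o.p.\ every cell with $|r-aw^2|\le\delta w^2$ and $0\le s\le qw$ is reached at level $w$ from $(0,0)$.}

\medskip
{\it Proof.} Fix $n$ with $\mu=EX_n/n>q$, and divide the levels into blocks of length $n$. In each block, shift to the current cell and follow a path with the largest gain in $s$.

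Each block gains at least one with conditional probability at least $1/2$. So w.o.p.\ $s\ge\sqrt w/4$ after $\lceil\sqrt w\rceil$ blocks. From then on the shifted bits are nearly fair, and the conditional mean gain per block is $n\mu+O(3^{-\sqrt w/4})$. Azuma's inequality gives, w.o.p., $s_x=\mu x+O(w^{2/3})$ for all $x\le w$.

The coordinate $r_x$ is a sum of three contributions.
\begin{itemize}
\item Each level contributes the value of $s$ at the start of its block. These add up to $\mu x^2/2+O(w^{5/3})$.
\item Each block contributes an offset from its floor path. By the width property all offsets are w.o.p.\ at most $\sqrt w$, so they add up to $O(w^{3/2})$.
\item Each level $y$ contributes $g_y(\bar j_y)-\bar j_y$ along the floor path. These are martingale differences whose $i$th absolute moments are $O(w^i)$ while $\bar j_y\le w^2$. Stop the sum when this condition first fails. By Burkholder's inequality the stopped sum is w.o.p.\ $O(w^{5/3})$ throughout.
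\end{itemize}
Since $\mu\le1$, these bounds show that the stopping does not occur. Therefore $r_x=\mu x^2/2+O(w^{5/3})$.

Choose $\theta\in(q/\mu,1)$, put $\sigma=\lfloor qw\rfloor$, and let $x_1=\theta w+O(1)$ be the end of a block. Then $s_x\ge\sigma$ for $x_1\le x\le w$. Let $(r^-_x,\sigma)$ be the floor path from $(r_{x_1},\sigma)$. The same martingale estimate gives
\[
r^-_w=\left[\mu\theta^2/2+(1-\theta)q\right]w^2+O(w^{5/3}),
\]
and the coefficient is strictly less than $\mu/2$.

For $x_1\le x\le w$, every cell $(r,\sigma)$ with $r_x^-\le r\le r_x$ is reached at level $x$. To see this by induction, note that $s$ may be lowered freely, so the cells $(r_x,s)$ with $\sigma\le s\le s_x$ are reached too. Together the two families supply every $j$ from $r_x^-+\sigma$ to $r_x+s_x$. The corresponding intervals $[g_{x+1}(j),g_{x+1}(j+1)]$ cover $[r^-_{x+1},r_{x+1}]$. Taking $x=w$, and lowering $s$ at the last step, proves the lemma. $\square$

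\medskip
\noindent{\bf Lemma 2.} {\it Let $0<q<p_c$. Place at most $2\lfloor qw\rfloor$ particles at the origin of an otherwise empty line, with arbitrary initial parities. Then w.o.p.\ legal moves settle all sites, and no particle goes farther than $w$ from the origin.}

\medskip
{\it Proof.} Let the origin execute $2\lfloor aw^2\rfloor$ instructions. The numbers $j_-$ and $j_+$ sent left and right are w.o.p.\ $aw^2+O(w^{3/2})$. Regard sites $-w,\dots,-1$ as levels $1,\dots,w$. Lemma 1 supplies a path from $(0,0)$ to $(j_--\sigma,\sigma)$, where $\sigma=\lfloor qw\rfloor$. It leaves these sites settled and removes a net $\sigma$ particles from the origin. It sends nothing past $-w$, because $j_1=0$. The mirror construction on the right leaves the origin with height at most zero. Now apply least action. $\square$

\medskip
The next lemma shows that densities above $p_c$ are very unlikely to be settled, even with slightly biased instructions.

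\medskip
\noindent{\bf Lemma 3.} {\it For $q>p_c$ there are $\eta,s_*,c,C>0$ with the following property. Suppose that all bits are zero, and that at each level the probability of ``left'' is within $\eta$ of $1/2$. Fix a starting cell with $s_0\ge s_*$. The probability that some path from it has nondecreasing $s$ and $s_d-s_0\ge qd$ is at most $Ce^{-cd}$.}

\medskip
{\it Proof.} Write $q=p_c+4\epsilon$. First take unbiased lists and fair bits. Lemma 1 and the bound $EX_n\le p_cn$ imply that $X_n/n\to p_c$ in probability.

A {\it box} is a translate of $[0,A)\times[0,B)$, with $A=\lfloor\delta'n^2\rfloor$ and $B=\lfloor\delta'n\rfloor$. Call it {\it bad} if, for the data shifted to its lower corner, some path from the box gains more than $(p_c+2\epsilon)n$ in $n$ levels. Let $w=\lfloor\epsilon n\rfloor$. For small fixed $\delta'$, Lemma 1 shows that w.o.p.\ a certain deterministic box is reached in its entirety at level $w$. If that box is also bad, then $X_{n+w}>(p_c+2\epsilon)n$, an event of vanishing probability. Hence $P({\rm bad})\to0$ as $n\to\infty$.

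In shifted coordinates, the paths from a box end in $[0,W_n]\times[0,B+n]$. Cover this set by a grid of $D$ boxes, called the {\it children} of the box. By Eq.~(\ref{width}), $ED^2\le C_0^2$ with $C_0$ independent of $n$. Choose $\theta$ so that $(C_0+2)e^{-\theta\epsilon}\le1/2$. Then choose $n$ so large that
\[
E\left[De^{\theta1_{\rm bad}}\right]\le C_0+e^\theta C_0P({\rm bad})^{1/2}\le C_0+1 .
\]

With $n$ fixed, this expectation is continuous in the biases of the lists and in the law of the bits. Indeed, the variable is determined by an almost surely finite number of instructions, and its second moment is bounded for $\eta\le1/6$. For such $\eta$ we also have $|E(-1)^G|\le1/2$, so the shifted bits have bias at most $2^{-s_*}$ when the corner has $s\ge s_*$. For small $\eta$ and large $s_*$ the expectation, conditioned on earlier levels, is therefore at most $C_0+2$ for every such box.

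Start from the box whose corner is the given cell, and generate $i=\lfloor d/n\rfloor$ generations of children. Every path with nondecreasing $s$ follows a branch of this tree. Give each branch a factor $e^\theta$ for each bad box. The expected total weight of the branches is at most $(C_0+2)^i$. So the probability that some branch has $\epsilon i$ or more bad boxes is at most $2^{-i}$. Otherwise every such path gains at most $(p_c+3\epsilon)d+n$, which is less than $qd$ for large $d$. $\square$

\subsection{Survival in a droplet}

I now bound $\gamma$ from above. Let $P_0$ denote the law of the chain started from a single pile of $N-2$ particles at the origin.

Any active configuration can reach one containing this pile in $O(L^3)$ topplings. A pair of particles can be carried anywhere by topplings that send both the same way. If $z_{x+1}$ is odd, bring a pair to $x$ and split it. This changes the parities of $z_{x-1}$ and $z_{x+1}$, and leaves $x+1$ active. Odd heights can thus be moved in steps of two and annihilated, until at most two remain. All pairs are then carried to the origin.

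Each prescribed toppling has probability at least $1/(4L)$, and extra particles cannot decrease $K$. Thus $P_{\bf z}(K>T)\ge e^{-CL^4}P_0(K>T)$ for every active ${\bf z}$. Iterating with the Markov property gives, for every $T$,
\begin{equation}
\gamma\le\frac{CL^4-\ln P_0(K>T)}{T}.
\label{renew}
\end{equation}

Suppose $p\le p_c$. Fix $q'>q>p_c$ and let $\ell=2\lfloor N/2q'\rfloor$, which is less than $L$ for large $L$. Put $f(x)=\cos(\pi x/\ell)$. Let $Q$ be the law of the chain, started from the pile, when a particle at $x$ moves to $x\pm1$ with probability
\[
\frac{f(x\pm1)}{2f(x)\cos(\pi/\ell)} .
\]
This is Doob's transform of a walk confined to $|x|<\ell/2$. Its bias is below $\eta$ except within a bounded distance of the ends. The likelihood ratio of a move $x\to y$ is $\cos(\pi/\ell)f(x)/f(y)$. These ratios telescope, and $f$ is largest at the origin, so
\begin{equation}
P_0(K>T)\ge\cos^{2T}(\pi/\ell)\,Q(K>T).
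\label{doob}
\end{equation}

Suppose $K\le T$ under $Q$. One side of the origin, say the left, then ends with at least $(N-3)/2$ particles. On that side let $s_x$ be the final number of particles at or to the left of $x$, and let $r_x\le2T$ be the number of right moves made at $x$. These form a path with zero bits and nondecreasing $s$.

Start this path at the first site where $s=s_*$. We may take $s_*$ so large that all later sites have bias below $\eta$. Over the remaining $d\le\ell/2$ levels the path gains $N/2-O(1)$. This exceeds $qd$, and also forces $d\ge N/3$. Apply Lemma 3, summing over the side, the starting site and the starting value of $r$. The result is $Q(K\le T)\le CLTe^{-cN}$.

Take $T=\lfloor e^{cN/2}\rfloor$ in Eqs.~(\ref{renew}) and (\ref{doob}). This gives $\gamma\le[1+o(1)]\pi^2/\ell^2$. Letting $q'\downarrow p_c$,
\begin{equation}
\limsup N^2\gamma\le\pi^2p_c^2 .
\label{upper}
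\end{equation}
This proves (b) and half of (a).

For (c), choose $q\in(p_c,p)$ and use unbiased instructions. Suppose $K\le T$, and let $s_x$ be the net leftward flow across $(x,x+1)$, for $0\le x<L$. Then $|s_x|\le2T$, the increments of $s$ are $0$ or $1$, and their sum is at least $N-3$. The portion with $s\ge s_*$ is a path, and the portion with $s\le-s_*$ is a path after reflection. Their lengths total at most $L$ and their gains total $N-O(1)$. So one of them, of length $d$, gains at least $qd+(p-q)L/3$, which also forces $d\ge(p-q)L/3$. Lemma 3 gives $P_0(K\le T)\le CLT^2e^{-cL}$. Equation~(\ref{renew}) with $T=\lfloor e^{cL/3}\rfloor$ proves (c).

\subsection{The matching bound}

Let $p<q<p_c$ and $0<\epsilon<1$, and put
\[
k=(1-\epsilon)\pi q/N,\qquad\lambda=(1-\epsilon)k^2/2 .
\]
I construct a sequence of $U$ moves, not all legal, that settles every site and satisfies $Ee^{\lambda U}<\infty$ for large $N$. Least action gives $2K\le U$, so that
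\begin{equation}
\gamma\ge2\lambda=(1-\epsilon)^3\pi^2q^2/N^2 .
\label{lower}
\end{equation}
Letting $\epsilon\downarrow0$ and $q\uparrow p_c$, and using Eq.~(\ref{upper}), will then complete the proof of (a).

{\it The procedure.} Let $m=\lfloor N^{1/4}\rfloor$ and $\kappa=\lfloor qm\rfloor$. Mark $M=\lfloor L/m\rfloor$ sites as {\it stations}, separated by {\it stretches} of $m$ or $m+1$ bonds. Since $p<q$,
\begin{equation}
\kappa M-N\ge cN .
\label{room}
\end{equation}
First let each particle walk until it is at a station. Then repeat the following round.
\begin{enumerate}
\item {\it Spreading.} While some station holds more than $\kappa$ particles, let one of them walk until it reaches a neighboring station. Call this a {\it trip}. By Eq.~(\ref{room}), this stage ends almost surely.
\item {\it Trial.} Make legal moves until either all sites are settled, or some particle is farther than $w=\lfloor(m-1)/2\rfloor$ from its station. In the first case the procedure ends. In the second the trial {\it fails}, and each particle walks until it is at a station.
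\end{enumerate}
Every move uses a fresh instruction. Until failure, the particles from different stations occupy disjoint intervals. Apply Lemma 2, with a density between $q$ and $p_c$, to each station. It shows that the conditional probability of failure is at most a quantity $\phi_N$ that decays faster than any power of $N$.

{\it The potential.} Give the bond $(x,x+1)$ an integer height $H_x$, with $H_x-H_{x-1}=z_x$ and $H_{x+L}=H_x+N$. It falls by one when a particle crosses to the right, and rises by one when a particle crosses to the left. Define
\begin{equation}
\Psi(h)=q\ln\frac{\cos[k(h-N/2)/q]}{\cos(kN/2q)},\qquad0\le h\le N,
\end{equation}
and extend it with period $N$. On $(0,N)$ we have $|\Psi^{(i)}|\le CN^{-i}$ for $i\le3$, and
\begin{equation}
q\Psi''=-(k^2+\Psi'^2).
\label{riccati}
\end{equation}
At multiples of $N$, $\Psi$ vanishes and its slope jumps upward by $2\Psi'(0+)$. Let
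\begin{equation}
\Phi_y=-\sum_{x=1}^L\Psi(H_x-y),\qquad F=\sum_{y=1}^Ne^{\Phi_y}.
\end{equation}
The parameter $y$ specifies between which two particles the ring is cut. The sum $F$ depends only on the configuration. The next lemma says that the best cut lies beside a station with room to spare.

\medskip
\noindent{\bf Lemma 4.} {\it Suppose all particles are at stations, with at most $\kappa$ at each. For large $N$, the maximum of $\Phi_y$ over real $y$ is attained at the height of a stretch that has fewer than $\kappa$ particles at one of its ends.}

\medskip
{\it Proof.} As a function of $y$, $\Phi_y$ is convex between consecutive stretch heights. So it is maximal at the height $y$ of some stretch $I_0$. Suppose both ends of $I_0$ hold $\kappa$ particles. Every other stretch $I$ then has relative height $h_I=H_I-y\in[\kappa,N-\kappa]$, modulo $N$. Taylor expansion gives
\[
\Phi_{y+\kappa}+\Phi_{y-\kappa}-2\Phi_y
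=m\kappa\Big[\kappa\sum_{I\ne I_0}|\Psi''(h_I)|-2\Psi'(0+)+o(1/N)\Big].
\]
Let $n_I\le\kappa$ be the number of particles at the left end of $I$. Approximating an integral by its Riemann sum,
\[
2\Psi'(0+)=\int_0^N|\Psi''|\,dh=\sum_{I\ne I_0}n_I|\Psi''(h_I)|+o(1/N).
\]
The bracket therefore equals $\sum_{I\ne I_0}(\kappa-n_I)|\Psi''(h_I)|+o(1/N)$. The sum is at least $(\kappa M-N)k^2/q\ge c/N$. The second difference is thus positive, contradicting maximality. $\square$

\medskip
{\it Cost of spreading.} Call a trip {\it safe for} the integer $y$ if no integer congruent to $y$ modulo $N$ lies strictly between the heights of the two stretches at its starting station. Relative to $y$, these heights can then be written as $h$ and $h+n$, both in $[0,N]$, with $n\ge\kappa+1$.

Let $m_-$ and $m_+$ be the lengths of the left and right stretches. The trip ends on the right with probability $m_-/(m_-+m_+)$. Its number of moves $t$ has mean $m_-m_+$, and $t/m^2$ has a uniformly exponential tail. By concavity of $\Psi$ on $[0,N]$, the change in $\Phi_y$ is at most
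\[
\xi=\begin{cases}m_+\Psi'(h+\kappa)&\text{if the trip ends on the right,}\\
-m_-\Psi'(h+1)&\text{if it ends on the left.}\end{cases}
\]
Put $\alpha=\Psi'(h+1)$. By Eq.~(\ref{riccati}), up to errors $o(m^2/N^2)$,
\[
E\xi=\tfrac12m\kappa\,\Psi''(h+1)=-\tfrac12m^2(k^2+\alpha^2),\qquad E\xi^2=m^2\alpha^2 .
\]
Since $|\xi|\le Cm/N$, we may expand the exponential. The terms in $\alpha$ cancel, leaving
\begin{equation}
Ee^{\lambda t+\xi}=1+m^2(\lambda-k^2/2)+o(m^2/N^2)<1 .
\end{equation}
Let $t_1$ count the moves made so far in the spreading stage. It follows that, for each $y$,
\[
e^{\lambda t_1+\Phi_y}\,1\{\text{all trips so far were safe for }y\}
\]
is a supermartingale from trip to trip.

I claim that at the end of the stage there is an integer $y'$ for which every trip was safe, and for which $\Phi_{y'}\ge\max_y\Phi_y-1$. Take the stretch given by Lemma 4, of height $y^*$. Choose an end $x$ with fewer than $\kappa$ particles, an empty one if possible.

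Station $x$ started no trip in this stage, since a station that has done so keeps at least $\kappa$ particles. Its interval $[H_{x-1},H_x]$ has therefore only expanded. Any integer $y'$ in its initial interval stayed in that interval, and so was safe for every trip.

If $x$ is empty, then $y'=y^*$. Otherwise both ends of the stretch are occupied, so no other stretch has height $y^*$ modulo $N$. The slope of $\Phi_y$ then jumps by only $O(m/N)$ at $y^*$. As $y^*$ is a maximum, both one-sided slopes there are $O(m/N)$. Convexity on the final interval $[H_{x-1},H_x]$ gives $\Phi_{y'}\ge\Phi_{y^*}-O(m\kappa/N)$, which proves the claim.

Thus $F\le eN\,e^{\Phi_{y'}}$ at the end of the stage. Summing the supermartingales over $y$,
\begin{equation}
E\left[e^{\lambda t_1}F_{\rm after}\right]\le eN\,F_{\rm before}.
\label{spread}
\end{equation}

{\it Cost of a trial.} Let $t_2$ count the moves in a trial, including the return to stations after a failure. Each particle follows its own simple random walk, and stops no later than its first visit to another station. So $t_2$ is dominated by a sum of $N$ independent exit times, each of order $m^2$. For any fixed $A$ and large $N$,
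\begin{equation}
Ee^{At_2/N^2}\le(1+CAm^2/N^2)^N\le2 .
\label{time}
\end{equation}

Let $J_x$ be the net rightward flow across $(x,x+1)$ during these moves. Then $|J_x|\le2\kappa$ and $\sum_x|J_x|\le N(m+1)$. The corners of $\Psi$ are convex, and $\Psi''\ge-C/N^2$ elsewhere. With $\Psi'$ denoting the right derivative and $H$ the heights before the trial, it follows that
\[
\Delta\Phi_y\le\sum_x\Psi'(H_x-y)J_x+O(m^2/N).
\]

Let $\alpha_i^-$ and $\alpha_i^+$ be the values of $\Psi'(H_x-y)$ on the stretches to the left and right of station $i$. A particle from that station, displaced by $d$, contributes $\alpha_i^+d$ to the sum if $d>0$, and $\alpha_i^-d$ if $d<0$. The total variation of $\Psi'$ over a period is $O(1/N)$. Replacing every $\alpha_i^-$ by $\alpha_i^+$ therefore changes the sum by $O(\kappa m/N)$. Hence $\Delta\Phi_y\le Y+1$, where $Y$ is the sum of $\alpha_i^+d$ over all particles.

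Each move changes $Y$ by a symmetric increment of size at most $C/N$. So $\exp(8Y-32C^2t_2/N^2)$ has expectation at most one. The Cauchy--Schwarz inequality and Eq.~(\ref{time}) give $Ee^{4Y}\le2$. By H\"older's inequality,
\[
E\left[e^{\lambda t_2+Y};\text{failure}\right]
\le\phi_N^{1/2}\left(Ee^{4\lambda t_2}\right)^{1/4}\left(Ee^{4Y}\right)^{1/4}\le2\phi_N^{1/2}.
\]
Sum over $y$ and combine with Eq.~(\ref{spread}). For a complete round, and large $N$,
\begin{equation}
E\left[e^{\lambda(t_1+t_2)}F_{\rm after};\text{failure}\right]
\le2e^2N\phi_N^{1/2}F_{\rm before}\le\tfrac12F_{\rm before}.
\label{contract}
\end{equation}

For fixed $N$ and $L$, the function $F$ is bounded above and away from zero. The initial walk to the stations has a finite exponential moment at $\lambda$. By Eqs.~(\ref{spread}) and (\ref{time}), so does a single round, uniformly in its starting state. By Eq.~(\ref{contract}), histories with exactly $n$ failures therefore contribute at most $C_{N,L}2^{-n}$ to $Ee^{\lambda U}$. The procedure ends almost surely, so $Ee^{\lambda U}<\infty$. This establishes Eq.~(\ref{lower}) and completes the proof of the theorem. $\square$

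\section{Discussion}

Table I summarizes the results. The density defined by Eq.~(\ref{pc}) is the unique point at which the QS lifetime changes from polynomial to exponential growth. It can also be recovered without any tuning, since at any fixed subcritical density
\begin{equation}
p_c=\lim_{L\to\infty}\frac{N}{\pi\sqrt S}.
\end{equation}
I have not estimated the rate of convergence.

\begin{table}[h]
\caption{QS lifetimes of the conserved Manna sandpile on a ring, to leading order in $L$.}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Density & $S$ (topplings) & $\tau$ (continuous time)\\
\hline\hline
$0<p<p_c$ & $(pL/\pi p_c)^2$ & between $2pL/(\pi p_c)^2$ and $(pL/\pi p_c)^2$\\
$p=p_c$ & $\ge L^2/\pi^2$ & $\ge2L/(\pi^2p_c)$\\
$p>p_c$ & $\ge e^{cL}$ & $\ge e^{cL}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The usual finite-size scaling hypothesis is $\tau\simeq L^z{\cal F}(L^{1/\nu_\perp}\Delta)$, where $\Delta=p-p_c$, with $\tau$ tending to a finite limit of order $|\Delta|^{-\nu_\parallel}$ for $\Delta<0$. Equation~(\ref{tau}) shows that no finite limit exists for the exact QS state of this sandpile. Polynomial growth of the QS lifetime does not single out the critical point. At $p_c$ itself, any law $\tau\sim L^z$ must have $z\ge1$, and any law $S\sim L^D$ must have $D\ge2$.

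If one also assumes the customary relation $D=1+z-\beta/\nu_\perp$, then $z-\beta/\nu_\perp\ge1$. The estimates of Ref.~\cite{dickman} satisfy this inequality, with $D\simeq2.29$. The critical lifetime would then exceed the subcritical one only by a factor of order $L^{0.29}$. This weak separation may contribute to the strong finite-size effects reported there, but that is a conjecture. A simulation that stores finitely many configurations need not sample the rare histories responsible for Eq.~(\ref{main}).

The results fall short of a full account in two respects. First, they do not determine $\beta$, $\nu_\perp$ or $z$, nor the exponent of $\tau$ below $p_c$. Second, the proof does not cover the restricted model, in which rejected transfers invalidate both least action and the random-walk estimates.

A weaker divergence does hold in the restricted model. Place its $N$ particles on $\lceil2N/3\rceil$ consecutive sites. While they remain there, at least $\lfloor N/3\rfloor$ sites are active, and only the two end sites can emit particles. For this initial configuration $P(K>T)\ge(1-2/\lfloor N/3\rfloor)^T$, so $\gamma=O(1/N)$ at every density. Universality suggests that the exponent $2$ of Eq.~(\ref{main}) applies there as well, with a different amplitude. Proving this remains open.

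\begin{thebibliography}{99}

\bibitem{manna} S. S. Manna, J. Phys. A {\bf 24}, L363 (1991).

\bibitem{paths} R. Dickman, M. A. Mu\~noz, A. Vespignani, and S. Zapperi, Braz. J. Phys. {\bf 30}, 27 (2000).

\bibitem{qs} M. M. de Oliveira and R. Dickman, Phys. Rev. E {\bf 71}, 016129 (2005).

\bibitem{dickman} R. Dickman, {\it Restricted sandpile revisited}, arXiv:cond-mat/0601415.

\bibitem{ramasco} J. J. Ramasco, M. A. Mu\~noz, and C. A. da Silva Santos, Phys. Rev. E {\bf 69}, 045105(R) (2004).

\bibitem{basu} M. Basu, U. Basu, S. Bondyopadhyay, P. K. Mohanty, and H. Hinrichsen, Phys. Rev. Lett. {\bf 109}, 015702 (2012).

\bibitem{ldw} P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. {\bf 114}, 110601 (2015); K. J. Wiese, arXiv:2401.09123.

\bibitem{mansur} J. C. Mansur Filho and R. Dickman, {\it Conserved directed percolation: exact quasistationary distribution of small systems and Monte Carlo simulations}, arXiv:1103.2641.

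\bibitem{rs} L. T. Rolla and V. Sidoravicius, Invent. Math. {\bf 188}, 127 (2012).

\bibitem{hhrr} C. Hoffman, Y. Hu, J. Richey, and D. Rizzolo, {\it Active phase for the stochastic sandpile on $\mathbb Z$}, arXiv:2212.08293.

\bibitem{cft} C. Campailla, N. Forien, and L. Taggi, {\it The critical density of the stochastic sandpile model}, arXiv:2410.18905.

\bibitem{hjj} C. Hoffman, T. Johnson, and M. Junge, {\it The density conjecture for activated random walk}, arXiv:2406.01731.

\bibitem{manna1d} R. Dickman, M. Alava, M. A. Mu\~noz, J. Peltola, A. Vespignani, and S. Zapperi, Phys. Rev. E {\bf 64}, 056104 (2001).

\end{thebibliography}

\end{document}
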